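# Optimal Auctions When Bidders Can Always Learn More

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bidders hold private estimates of their values. They can covertly refine these estimates, before and during a sale, at a cost proportional to the variance they resolve. When the initial estimates are independent and have monotone hazard rates, we find the supremum of the seller's profit over all multi-round mechanisms. It is the value of a convex program in the virtual values. It is approached by auctions in which each bidder buys a handicap and then joins an efficient search for the winner. Myerson's virtual values must be ironed whenever they would make a bidder's chance of winning rise too quickly. With one buyer, a posted price is optimal. When initial estimates are commonly known, the solution extends to any number of goods and bidders, and with one buyer it is a two-part tariff.

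## 1. Introduction

A firm bidding for a takeover target or a drilling lease rarely knows what the asset is worth to it. It starts from a private estimate, which it can improve by hiring engineers or consultants. Much of this research needs no permission from the seller. It can be done before the firm agrees to anything, and resumed after each round of bidding. How should the seller run the sale?

Myerson (1981) answers this question when information is fixed. When it is not, three features must be handled together. Bidders are privately informed at the outset. Their learning is covert and may precede participation, which limits what the seller can charge for entry. And the seller can use many rounds, so that one bidder's research depends on what the others have found. The optimal auctions derived so far give up at least one of these features, and to our knowledge the problem with all three has remained open. We solve it for a standard specification of learning costs.

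**The Model.** Each bidder privately observes an initial estimate of his value. Before every message he sends, he may run any experiment, at a cost proportional to the variance of the resulting change in his estimate. This is the cost of gradual Brownian learning in Branco, Sun and Villas-Boas (2012) and Ke, Shen and Villas-Boas (2016). The seller commits to an arbitrary multi-round mechanism. She observes no experiment, and a bidder may stay out after learning as much as he likes.

**Results.** Our main result, Theorem 1, determines the optimal profit and the optimal allocation. In every mechanism, a bidder's probability of winning must be a Lipschitz function of his initial estimate, with a constant set by his learning cost. Otherwise he would gain by learning first and then behaving like the type he has become. Under monotone hazard rates, this restriction and the usual envelope formula turn out to be the only constraints that matter. The seller subtracts a handicap from each estimate, conducts the search that is efficient for the resulting scores, and collects entry fees. The handicaps solve an obstacle problem. An auction of this form comes within $\varepsilon$ of the optimum in $O(\varepsilon^{-3})$ rounds.

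The theorem tells us exactly when Myerson's virtual values survive. It also implies that a posted price is optimal against a single buyer, among all dynamic and random mechanisms.

Theorem 2 treats many goods when the initial estimates are commonly known. Bidders can still acquire multidimensional private information before they contract. Nevertheless, for arbitrary feasibility constraints and production costs, efficient search with a linear surcharge and an entry fee for each bidder approaches the optimal profit.

**Related Literature.** One line of work allows sequential mechanisms but has bidders learn only after contracting, or only with the seller's consent. Crémer, Spiegel and Zheng (2009) obtain full surplus extraction from initially uninformed bidders. With private initial information, Eső and Szentes (2007) introduce the handicap auction, and Golrezaei and Nazerzadeh (2017) and Lu, Ye and Feng (2021) add costly learning. Ozbek (2026) also allows private learning costs, but assumes that experiments are simultaneous and that bidders cannot supplement the ones assigned to them. We borrow the handicap format from Eső and Szentes and determine the handicaps when the seller has no such control.

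A second line follows Crémer and Khalil (1992) in allowing research before contracting. Shi (2012) and Mensch (2022) derive optimal auctions for initially uninformed bidders among static mechanisms, while Compte and Jehiel (2007) show that a dynamic format can outperform sealed bids. Mensch (2022) and Mensch, Ravid and Thereze (2022) show that flexible learning ties the slope of the allocation to the curvature of the information cost, and that payoffs must be specified for types that never arise. We use both observations. In particular, the rent we assign below the lowest type is the quadratic case of the latter paper's cost-compensating rent. These two papers allow more general costs than we do.

Our transfers during the search are the dynamic Groves transfers of Athey and Segal (2013); see also Bergemann and Välimäki (2002, 2010). Kakade, Lobel and Nazerzadeh (2013) combine such transfers with virtual values, and Gretschko and Simon (2024) use them to obtain efficiency under covert gradual learning. Bergemann and Strack (2022) study a related constraint, in which a buyer whose value moves exogenously can delay signing. Lang (2019) studies monopoly pricing under gradual learning.

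## 2. Model

A seller (she) faces $n$ bidders (he) and has $d$ goods. She chooses an allocation $x=(x_1,\dots,x_n)$ from a compact set $X\subseteq[0,1]^{nd}$, at a continuous cost $\kappa(x)$. We assume that $0\in X$ and $\kappa(0)=0$. Excluding a bidder is always possible and never costly: if $x\in X$, then $(0,x_{-i})\in X$ and $\kappa(0,x_{-i})\le\kappa(x)$. The sale of one object corresponds to $d=1$, $X=\{x\ge0:\sum_i x_i\le1\}$ and $\kappa=0$.

Bidder $i$ privately observes an **initial estimate** $m_i\in\mathbb R^d$, his expected value for the goods. Initial estimates are bounded and independent across bidders.

An **experiment** is a joint distribution of a mean-zero, square-integrable **revision** $\Delta\in\mathbb R^d$ and an auxiliary signal in a standard Borel space. Once an experiment is chosen, its outcome is drawn independently of the past and of other bidders' draws. The revision is added to the bidder's estimate, and the auxiliary signal permits private randomization. The experiment costs $\mathbb E c_i(\Delta)$, where
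$$c_i(z)=\tfrac12 z^\top\Gamma_i z$$
and $\Gamma_i$ is positive definite. When $d=1$ we write $\gamma_i$ for $\Gamma_i$. For a profile $z$, let $C(z)=\sum_i c_i(z_i)$.

Successive revisions are uncorrelated. Hence a finite adaptive sequence of experiments is itself an experiment with the same expected cost. If bidder $i$'s revisions sum to $Z_i$ and he pays $t_i$, his payoff is
$$\mathbb E\,[\,x_i\cdot(m_i+Z_i)-c_i(Z_i)-t_i\,].$$

For an interpretation with $d=1$, suppose the estimate follows a Brownian motion with variance rate $\sigma^2$ while the bidder pays $k$ per unit of time. By Skorokhod's embedding theorem and Wald's identity, this is our technology with $\gamma_i=2k/\sigma^2$.

A **mechanism** has finitely many rounds. In each round the seller sends private, possibly random, messages. Each bidder then runs an experiment of his choice and sends a private message back. At the end the seller chooses $x$ and the payments. Every bidder must have a way to stay out, which guarantees $x_i=0$ and $t_i=0$. All rules are Borel, and payments are bounded below so that expectations are well defined.

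The seller's profit is $\Pi=\mathbb E[\sum_i t_i-\kappa(x)]$. We write $\Pi^*$ for its supremum over all mechanisms and all their Bayes–Nash equilibria.

Our main theorem uses the following assumption.

**Condition 1.** There is one good. Each $m_i$ has a distribution $F_i$ with a continuous, strictly positive density $f_i$ on an interval $[a_i,b_i]$. The inverse hazard rate $h_i=(1-F_i)/f_i$ is nonincreasing.

## 3. Learning-Proof Rents

This section bounds the profit from an arbitrary mechanism. We treat the bidders' rents first and total surplus second.

**Definition 1.** A function $V:\mathbb R^d\to\mathbb R$ is **learning-proof** for bidder $i$ if $V-c_i$ is concave.

Equivalently, $\mathbb E[V(v+\Delta)-c_i(\Delta)]\le V(v)$ for every estimate $v$ and every experiment. A convex learning-proof function is differentiable and satisfies
$$V(v+u)\le V(v)+\nabla V(v)\cdot u+c_i(u).\tag{1}$$
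When $d=1$, its derivative is nondecreasing and $\gamma_i$-Lipschitz.

Fix an equilibrium. Let $U_i(v)$ be the supremum of bidder $i$'s payoff against the others' strategies when he starts from the estimate $v\in\mathbb R^d$. We define it for every $v$, including those outside the support of $m_i$.

**Lemma 1.** *The function $U_i$ is nonnegative, convex and learning-proof, and $\nabla U_i(m_i)=\mathbb E[x_i\mid m_i]$.*

The lemma rests on two deviations. A bidder can copy the entire behavior of another type, including that type's experiments. He can also learn a little and then behave like the type he has become. The first deviation makes his rent convex, and the second limits its curvature.

To bound total surplus, consider a planner who controls and observes all experiments. Starting from a vector of **scores** $y\in\mathbb R^{nd}$, define
$$\Phi_0(y)=\max_{x\in X}\{x\cdot y-\kappa(x)\},\qquad
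\Phi_k(y)=\sup\ \mathbb E[\Phi_{k-1}(y+\Delta)-C(\Delta)],$$
where the supremum is over independent mean-zero revisions $\Delta_1,\dots,\Delta_n$. Let $\Phi=\sup_k\Phi_k$. This is the value of efficient search, and it involves no incentive constraints.

A **$k$-round policy** consists of an $X$-valued random variable $x$ and $k$ rounds of square-integrable revisions. Conditional on the past, the revisions in each round have mean zero and are independent across bidders. We write $Z$ for the profile of total revisions.

Call $G:\mathbb R^{nd}\to\mathbb R$ **admissible** if it is convex, has subgradients in $[0,1]^{nd}$, and is learning-proof in each $y_i$. When $d=1$, we also require that for some $L$, the function $G$ is constant in $y_i$ on $\{y_i\le -L\}$, for each $i$. An admissible function is convex and has all partial derivatives, so it is continuously differentiable.

**Lemma 2.**

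1. *Every $k$-round policy satisfies*
$$\mathbb E[x\cdot(y+Z)-\kappa(x)-C(Z)]\le\Phi_k(y).\tag{2}$$
*Equality is attained by a policy whose choices are Borel functions of the current scores and the number of rounds left, and whose revisions satisfy $\Gamma_i\Delta_i\in[-1,1]^d$.*
2. *There is a constant $B$, depending only on the matrices $\Gamma_i$, such that $\Phi_0\le\Phi_k\le\Phi_{k+1}\le\Phi_0+B$ for all $k$. The function $\Phi$ is admissible.*

A **handicap** for bidder $i$ is a bounded Borel function $\lambda_i$ of his initial estimate, with values in $\mathbb R^d$. The associated score is $\varphi_i(m_i)=m_i-\lambda_i(m_i)$.

Conditional on $m$, equilibrium play in any mechanism is a policy. Moreover, profit equals total surplus minus rents. Applying (2) at $y=\varphi(m)$ and using Lemma 1 therefore gives, for every profile of handicaps,
$$\Pi\le\mathbb E\,\Phi(\varphi(m))+\sum_i\mathbb E\big[\lambda_i(m_i)\cdot\nabla U_i(m_i)-U_i(m_i)\big].\tag{3}$$

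## 4. Handicap Auctions

We now describe the mechanisms that make (3) tight. One obstacle is that $\Phi_k$ need not be learning-proof for any finite $k$. We remove it by randomizing the length of the search and slightly perturbing the scores.

**Lemma 3.** *For every $\varepsilon\in(0,1)$ there are an integer $K=O(\varepsilon^{-3})$ and a bounded random vector $\xi$, with $\mathbb E\|\xi\|_1\le\varepsilon$, such that*
$$\Psi(y)=\frac1K\sum_{k=0}^{K-1}\mathbb E\,\Phi_k(y+\xi)$$
*is admissible and $\Psi\ge\Phi$. The implied constant depends only on the matrices $\Gamma_i$.*

Fix such $K$ and $\xi$. A **handicap auction** with handicaps $\lambda_i$ and bounded Borel fees $e_i$ runs as follows.

1. Each bidder stays out or reports an estimate $r_i$ in the support of $m_i$. If anyone stays out, nothing is sold and nobody pays.
2. The seller independently draws $\xi$ and a number $k$, uniform on $\{0,\dots,K-1\}$. She announces both, along with the initial scores $\varphi(r)+\xi$.
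3. For $k$ rounds, she recommends the experiments of Lemma 2 at the current scores. Each bidder reports a revision in $\Gamma_i^{-1}[-1,1]^d$, which is added to his score.
4. At the final scores $\hat y$, she chooses $x$ to maximize $x\cdot\hat y-\kappa(x)$. With $\hat Z_j$ denoting the sum of $j$'s reported revisions, bidder $i$ pays
$$t_i=e_i(r_i)+x_i\cdot(\lambda_i(r_i)-\xi_i)+\kappa(x)-\sum_{j\ne i}\big[x_j\cdot\hat y_j-c_j(\hat Z_j)\big].$$

Apart from his fee, each bidder thus receives the planner's objective. The remaining question is whether he will join truthfully without learning first.

Given an admissible $G$ and a profile of handicaps, define
$$W_i(y_i)=\mathbb E\,G(y_i,\varphi_{-i}(m_{-i})),\qquad Q_i(m_i)=\nabla W_i(\varphi_i(m_i)).\tag{4}$$

**Lemma 4.** *Take $G=\Psi$ in (4). Suppose there are nonnegative, continuous, learning-proof functions $U_i$ such that*
$$W_i(v-\lambda_i(r))-e_i(r)\le U_i(v)\tag{5}$$
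*for every $v\in\mathbb R^d$ and every report $r$, with equality when $v=r$. Then the handicap auction has an equilibrium in which all bidders join without learning, report truthfully and follow the recommendations. Its profit is at least*
$$\mathbb E\,\Psi(\varphi(m))+\sum_i\mathbb E\big[\lambda_i(m_i)\cdot Q_i(m_i)-U_i(m_i)\big]-\varepsilon.$$

## 5. The Optimal Auction

This section maintains Condition 1. Given a handicap, define for every $z\in\mathbb R$
$$D_i(z)=\mathbb E\big[(z-\varphi_i(m_i))\,\mathbf 1\{m_i>z\}\big].$$
This is the revenue from posting the price $z$ to a bidder who cannot learn, minus the expected score of the types who would accept it. Direct calculation gives
$$D_i(z)=\int_z^{b_i}(\lambda_i-h_i)f_i\quad\text{on }[a_i,b_i],\qquad D_i(z)=D_i(a_i)-(a_i-z)\quad\text{for }z<a_i,$$
and $D_i=0$ above $b_i$. Myerson's virtual value corresponds to $\lambda_i=h_i$, for which $D_i$ vanishes on $[a_i,b_i]$.

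For an admissible $G$, consider the convex functional
$$J_G(\lambda)=\mathbb E\,G(m-\lambda(m))+\sum_i\gamma_i\int_{\mathbb R}D_i(z)^+\,dz.$$

**Definition 2.** A profile of nonnegative, nonincreasing handicaps is **ironed** for $G$ if the following hold for each $i$, with $Q_i$ given by (4).

- (I1) $Q_i$ is $\gamma_i$-Lipschitz on $[a_i,b_i]$.
- (I2) $D_i\ge0$ on $[a_i,b_i]$, and $Q_i$ has slope $\gamma_i$ on every subinterval where $D_i>0$.
- (I3) $Q_i(a_i)=\gamma_iD_i(a_i)$.

**Lemma 5.** *Every admissible $G$ has an ironed profile, and every ironed profile minimizes $J_G$ over all handicaps.*

We can now state the main result. Let $\lambda^*$ be ironed for $\Phi$.

**Theorem 1.** *Suppose Condition 1 holds.*

1. *The seller's optimal profit is*
$$\Pi^*=\min_\lambda\Big\{\mathbb E\,\Phi(m-\lambda(m))+\sum_i\gamma_i\int_{\mathbb R}D_i(z)^+\,dz\Big\}=J_\Phi(\lambda^*).$$
2. *For every $\varepsilon\in(0,1)$, a handicap auction with $O(\varepsilon^{-3})$ rounds has an equilibrium with profit at least $\Pi^*-\varepsilon$.*
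3. *If an equilibrium of any mechanism has profit $\Pi^*-\delta$, then for every $i$,*
$$\mathbb E\Big[\big(\mathbb E[x_i\mid m]-\partial_i\Phi(m-\lambda^*(m))\big)^2\Big]\le2\gamma_i\delta.$$

The third part says that the optimal allocation, as a function of the initial estimates, is essentially unique.

To see where the formula comes from, note that the $i$th term of the sum in (3) is at most $\int D_iU_i''$. Lemma 1 confines $U_i''$ to $[0,\gamma_i]$, so this term is at most $\gamma_i\int D_i^+$. Thus $D_i$ acts as the multiplier on the constraint that the bidder not learn before reporting.

The harder step is to show that the minimizing handicaps can be implemented, for which we need them to be nonincreasing. Where the multiplier vanishes, the handicap is $h_i$, which is nonincreasing by assumption. Where the multiplier is positive, the winning probability rises at the rate $\gamma_i$. But under efficient search, a bidder's winning probability responds to his score at a rate of at most $\gamma_i$. His score must then rise at least as fast as his estimate, so again the handicap cannot increase.

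If bidders could not learn before signing, the logic of Eső and Szentes (2007) would lead to the handicaps $h_i$ and the profit $\mathbb E\,\Phi(m-h(m))$. Our next result says when the seller can still approach that amount.

**Corollary 1.** *We have $\Pi^*\le\mathbb E\,\Phi(m-h(m))$. Equality holds if and only if, with $G=\Phi$ and $\lambda=h$ in (4), each $Q_i$ is $\gamma_i$-Lipschitz and $Q_i(a_i)=0$.*

With one buyer, learning absorbs all the room that the Lipschitz constraint leaves for screening. This extends the no-haggling theorem of Riley and Zeckhauser (1983) to a buyer who can keep learning.

**Corollary 2.** *If $n=1$, $X=[0,1]$ and $\kappa=0$, a posted price attains $\Pi^*$.*

**Example. (One buyer with a uniform estimate)** Let $m$ be uniform on $[0,1]$, let $\gamma\ge1$, and put $u=1/(2\gamma)$. Concavifying $y^+-\gamma y^2/2$ shows that $\Phi(y)=\frac\gamma2(y+u)^2$ on $[-u,u]$ and $\Phi(y)=y^+$ elsewhere. Hence
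$$\Phi'(y)=\min\{1,(\gamma y+\tfrac12)^+\}.\tag{6}$$
Myerson's score $2m-1$ gives $\mathbb E\,\Phi(2m-1)=\frac14+\frac1{48\gamma^2}$. However, it makes the winning probability rise at the rate $2\gamma$, which violates (I1).

An ironed handicap equals $\frac12$ on $[\frac12-u,\frac12+u]$ and $1-m$ elsewhere. On that interval $D(z)=\frac12\big(u^2-(z-\frac12)^2\big)$. Substitution gives $\Pi^*=\frac14$, the revenue from the price $\frac12$. The buyer's freedom to learn before signing removes the whole extra term. ∎

## 6. Many Goods

We now allow any number of goods and suppose that the initial estimates $m$ are commonly known. All private information is then acquired.

**Theorem 2.** *If $m$ is commonly known, then*
$$\Pi^*=\min_{\lambda\in\mathbb R^{nd}}\{\Phi(m-\lambda)+C(\lambda)\}.$$
*The minimizer is the unique solution of $\Gamma_i\lambda_i=\nabla_i\Phi(m-\lambda)$, $i=1,\dots,n$. For every $\varepsilon\in(0,1)$, a handicap auction with constant handicaps and $O(\varepsilon^{-3})$ rounds earns at least $\Pi^*-\varepsilon$.*

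*If $n=1$, a two-part tariff attains $\Pi^*$. The buyer may pay the fee $\Phi(m-\lambda)-c_1(\lambda)$ and then buy any $x\in X$ for $\kappa(x)+\lambda\cdot x$, where $\lambda$ is the minimizer.*

The reason is that a bidder with expected allocation $q_i$ must receive a rent of at least $\frac12q_i^\top\Gamma_i^{-1}q_i$. With any less, he would profit from looking for bad news and staying out when he finds it. This bound depends only on his expected allocation, so a linear surcharge is enough to trade surplus against rents.

For example, suppose $n$ symmetric bidders compete for one object. The tangent plane to $\Phi$ at $m$ has slopes of at most $1/n$, so the theorem gives $\Pi^*\ge\Phi(m)-1/(2n\gamma)$. The seller obtains nearly the entire first-best surplus when $n$ is large.

## 7. Concluding Remarks

**Limited uncertainty.** In our model a bidder never runs out of things to learn. Theorem 1 also describes the limit of models in which he can. Call a rule that specifies a bidder's experiments and messages, as functions of what he observes during the mechanism, a **plan**.

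**Proposition 1.** *Maintain Condition 1. Suppose that in every mechanism each bidder is confined to a set of plans that does not depend on $m_i$ and contains every plan whose accumulated revision stays in $[-R,R]$. Then the seller's optimal profit converges to $\Pi^*$ as $R\to\infty$.*

For instance, let the true value be $m_i$ plus an independent normal shock with variance $\sigma^2$. Allow any signal about the shock, at $\gamma_i/2$ per unit of expected variance reduction. By learning only about the sign of the shock, a bidder can generate any martingale of revisions bounded by $R=\sigma\sqrt{2/\pi}$. The proposition therefore applies as $\sigma\to\infty$.

**Attainment.** With several bidders we do not claim that one finite mechanism attains $\Pi^*$. Allowing countably many rounds cannot raise the bound. Plans with finite expected cost have revisions that converge in $L^2$, so (2) passes to the limit with $\Phi$ on its right side, and Lemma 1 is unchanged.

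**Other costs and distributions.** Quadratic costs make an experiment equally expensive for every type, which gives the envelope formula in Lemma 1. Monotone hazard rates make the ironed handicaps nonincreasing. We leave open the problem without either assumption.

## Appendix: Proofs

### A.1. Proof of Lemma 1

Fix the other bidders' strategies. Types are independent, and the available experiments do not depend on $m_i$. Hence the distribution of $(x_i,t_i,Z_i)$ under a given plan is the same for every starting estimate $v$. The plan's payoff is
$$v\cdot\mathbb Ex_i+\mathbb E[x_i\cdot Z_i-c_i(Z_i)-t_i],$$
and the second term is bounded above uniformly over plans. So $U_i$ is finite and convex. It is nonnegative because the bidder can stay out.

Starting from $v$, the bidder can draw the revision $\pm u$ with equal probabilities and then follow a nearly optimal plan for $v\pm u$. The initial draw can be merged with his first-round experiment. Thus
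$$U_i(v)\ge\tfrac12U_i(v+u)+\tfrac12U_i(v-u)-c_i(u).$$
Since $c_i$ is quadratic, $U_i-c_i$ is midpoint concave. It is continuous, so it is concave.

The equilibrium plan of type $m_i$ attains $U_i(m_i)$. Its expected allocation is therefore a subgradient of $U_i$ at $m_i$, and so equals the gradient. ∎

### A.2. Proof of Lemma 2

By induction, each $\Phi_k$ is finite and convex, with subgradients in $[0,1]^{nd}$.

Fix the other bidders' revisions and let $g(z)=\mathbb E\,\Phi_{k-1}(y_i+z,y_{-i}+\Delta_{-i})$. The function $g-c_i$ is continuous and tends to $-\infty$ superlinearly. Its concave envelope at $0$ is therefore attained by a finitely supported mean-zero distribution, on points where an affine majorant touches $g-c_i$.

Let $s$ be the slope of this majorant. At each such point $z$, the vector $s+\Gamma_iz$ is the gradient of $g$, and so lies in $[0,1]^d$. Hence $\Gamma_i(z-z')\in[-1,1]^d$ for any two support points. Averaging over $z'$ gives $\Gamma_iz\in[-1,1]^d$.

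Replacing the bidders' revisions one at a time, we may restrict the definition of $\Phi_k$ to mean-zero distributions on these compact sets. We are then maximizing a jointly continuous function over a fixed compact metric space, so a Borel maximizer exists (Aliprantis and Border, 2006, Theorem 18.19). Backward induction proves part 1.

Not learning is feasible, so $\Phi_k\le\Phi_{k+1}$. Part 1 gives $\Phi_k\le\Phi_0+B$ with $B=\max_z\{\|z\|_1-C(z)\}$. Thus $\Phi$ is finite and convex, with subgradients in $[0,1]^{nd}$.

For a mean-zero revision $\Delta$ of bidder $i$ alone,
$$\mathbb E[\Phi_k(y_i+\Delta,y_{-i})-c_i(\Delta)]\le\Phi_{k+1}(y).\tag{7}$$
Letting $k\to\infty$ shows that $\Phi$ is learning-proof in $y_i$.

Finally, let $d=1$ and $y_i\le-1/(2\gamma_i)$. Then $x_i(y_i+Z_i)-\gamma_iZ_i^2/2\le0$ for every realization. Any policy is therefore weakly improved by setting $x_i$ and $i$'s revisions to zero, while keeping his original draws as a randomizing device. The value of the modified policy does not depend on $y_i$. So every $\Phi_k$, and hence $\Phi$, is constant in $y_i$ on this region. ∎

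### A.3. Proof of Lemma 3

Let $\bar\Phi=K^{-1}\sum_{k<K}\Phi_k$, and define
$$\bar\Phi^i(y)=\sup_\Delta\mathbb E[\bar\Phi(y_i+\Delta,y_{-i})-c_i(\Delta)].$$
Averaging (7) over $k$ gives $\bar\Phi\le\bar\Phi^i\le\bar\Phi+B/K$. Moreover, $\bar\Phi^i$ is learning-proof in $y_i$, because $\bar\Phi^i-c_i$ is the concave envelope of $\bar\Phi-c_i$ in that variable.

Let $\rho$ be a smooth symmetric density on the unit $\ell_1$-ball of $\mathbb R^{nd}$, and let $\rho_s$ be its dilation by the factor $s$. Write $\nabla^2_i$ for the Hessian in $y_i$. Second derivatives of $\rho_s$ have $L^1$ norm $O(s^{-2})$. Comparing $\bar\Phi$ with $\bar\Phi^i$ therefore gives
$$\nabla_i^2(\bar\Phi*\rho_s)\preceq\Big(1+\frac{A}{Ks^2}\Big)\Gamma_i$$
for a constant $A$. Since $\nabla\bar\Phi$ is bounded, there is also a constant $M\ge1$ such that $\nabla_i^2(\bar\Phi*\rho_M)\preceq\frac12\Gamma_i$ for every $i$. Both constants depend only on the matrices $\Gamma_i$.

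Take $s=\varepsilon/(1+M)$ and $K=\lceil2As^{-3}\rceil$. Give $\xi$ the density $(1-s)\rho_s+s\rho_M$. Then $\mathbb E\|\xi\|_1\le s+sM=\varepsilon$, and
$$\nabla_i^2\Psi\preceq\big[(1-s)(1+s/2)+s/2\big]\Gamma_i\preceq\Gamma_i.$$
The other requirements of admissibility are inherited from the $\Phi_k$, since $\xi$ is bounded.

Jensen's inequality gives $\Psi\ge\bar\Phi\ge\Phi_0$. Suppose $\Psi\ge\Phi_{k-1}$. For independent revisions, applying learning-proofness one bidder at a time gives
$$\mathbb E[\Phi_{k-1}(y+\Delta)-C(\Delta)]\le\mathbb E[\Psi(y+\Delta)-C(\Delta)]\le\Psi(y).$$
So $\Psi\ge\Phi_k$. By induction, $\Psi\ge\Phi$. ∎

### A.4. Proof of Lemma 4

Suppose the other bidders behave as prescribed. Let bidder $i$ report $r$ when his current estimate is $v$, and let $Z$ denote the true revisions made afterwards. Put $y=(v-\lambda_i(r),\varphi_{-i}(m_{-i}))$. By the payment rule, his continuation payoff is
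$$\mathbb E[x\cdot(y+\xi+Z)-\kappa(x)-C(Z)]-e_i(r).$$

Whatever he does, the continuation is a $k$-round policy conditional on $(m_{-i},k,\xi)$. By (2), his payoff is at most $W_i(v-\lambda_i(r))-e_i(r)$, which is at most $U_i(v)$. If $v=r$, obedience and truthful reporting attain this bound. Staying out gives $0\le U_i(v)$.

Thus any plan with first-round revision $\Delta$ pays at most
$$\mathbb E[U_i(m_i+\Delta)-c_i(\Delta)]\le U_i(m_i).$$
The prescribed plan attains $U_i(m_i)$, so we have an equilibrium.

On the equilibrium path, the policy attains (2) at the scores $\varphi(m)+\xi$. Hence $\mathbb E[x\mid m,k,\xi]$ is a subgradient of $\Phi_k$ at that point. Averaging gives $\mathbb E[x\mid m]=\nabla\Psi(\varphi(m))$, and so $\mathbb E[x_i\mid m_i]=Q_i(m_i)$. Profit is surplus minus rents, namely
$$\mathbb E\,\Psi(\varphi(m))+\sum_i\mathbb E[\lambda_i\cdot Q_i-U_i]-\mathbb E[x\cdot\xi].$$
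The result follows from $\mathbb E[x\cdot\xi]\le\varepsilon$. ∎

### A.5. Proof of Lemma 5

#### Existence

**Step 1: a strongly convex problem.** Choose $L$ as in the definition of admissibility, large enough that $-L<a_i-h_i(a_i)$ for all $i$. For $\eta\in(0,1)$, let
$$G_\eta(y)=(1-\eta)G(y)+\eta\sum_i\frac{\gamma_i}2(y_i+L)^2.$$
Minimize
$$\mathbb E\,G_\eta(m-\lambda(m))+\sum_i\gamma_i\Big[\int_{a_i}^{b_i}D_i+\frac12D_i(a_i)^2\Big]\tag{8}$$
over $\lambda\in\prod_iL^2[a_i,b_i]$, subject to $D_i\ge0$ on $[a_i,b_i]$ for all $i$. The objective is continuous and strongly convex. The feasible set is closed and convex, and it contains $h$. So a minimizer exists.

Fix a bidder and drop his index. Let $w(y)=\mathbb E\,\partial_iG_\eta(y,\varphi_{-i}(m_{-i}))$ and $Q=w\circ\varphi$. All difference quotients of $w$ lie in $[\eta\gamma,\gamma]$, and $w(-L)=0$.

**Step 2: first-order conditions.** Let $\psi$ be continuously differentiable with compact support in $(-\infty,b)$. Replacing $\lambda$ by $\lambda-s\psi'/f$ replaces $D$ by $D+s\psi$ on $[a,b]$. The derivative of (8) at $s=0$ is
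$$\int_a^bQ\psi'+\gamma\int_a^b\psi+\gamma D(a)\psi(a)=-\int_a^bp\,\psi',$$
where
$$p(z)=\gamma\,(z-a+D(a))-Q(z).$$
This derivative is nonnegative when $\psi\ge0$. It is zero when $D>0$ on $[a,b]\cap\operatorname{supp}\psi$, since both signs of $s$ are then feasible.

Extend $p$ by zero to the left of $a$. We have shown that its distributional derivative is a nonnegative measure on $(-\infty,b)$, carried by the zeros of $D$ in $[a,b)$. After changing $\lambda$ on a null set, we obtain three facts:

- $p$ is nondecreasing on $(a,b)$.
- $p$ is constant on each interval where $D>0$.
- $p(a+)\ge0$, with equality if $D(a)>0$.

**Step 3: the handicap is nonincreasing.** Since $p$ is nondecreasing, $Q$ has one-sided limits and can only jump downward. The map $w$ is an increasing homeomorphism of $\mathbb R$. Hence $\lambda(z-)\le\lambda(z+)$ at every $z\in(a,b)$.

Suppose $D(z)=0$ at an interior point. Nonnegativity of $D$ on both sides of $z$, together with $D'=(h-\lambda)f$, gives
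$$\lambda(z-)\ge h(z)\ge\lambda(z+).$$
So $\lambda$ is continuous at $z$ and equals $h(z)$ there.

On an interval where $D>0$, the function $Q$ is affine with slope $\gamma$. Since $w$ is $\gamma$-Lipschitz, $\varphi(z')-\varphi(z)\ge z'-z$ for $z<z'$ in that interval. Thus $\lambda$ is continuous and nonincreasing on it.

Now take any $z<z'$ in $(a,b)$. If $D$ has no zero in $[z,z']$, then $\lambda(z)\ge\lambda(z')$. Otherwise, let $z_1\le z_2$ be its first and last zeros there. Then
$$\lambda(z)\ge\lambda(z_1)=h(z_1)\ge h(z_2)=\lambda(z_2)\ge\lambda(z').$$
So $\lambda$ is nonincreasing on $(a,b)$.

**Step 4: boundary values.** If $\lambda(z)<0$ at some $z<b$, then $\lambda-h<0$ on $[z,b)$, and so $D(z)<0$. Hence $\lambda\ge0$.

Suppose $D(a)=0$. Nonnegativity of $D$ gives $\lambda(a+)\le h(a)$, so $\varphi(a+)>-L$ and $Q(a+)>0$. But then $p(a+)=-Q(a+)<0$, a contradiction.

Therefore $D(a)>0$ and $p(a+)=0$. This gives $Q(a+)=\gamma D(a)>0$, which implies $\varphi(a+)>-L$. Extend $\lambda$ continuously to $[a,b]$. It is nonincreasing and satisfies
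$$0\le\lambda\le a+L.$$
The function $Q$ is nondecreasing because $w$ and $\varphi$ are. It is $\gamma$-Lipschitz because $p$ is nondecreasing. So (I1)–(I3) hold with $G_\eta$ in place of $G$.

**Step 5: the limit.** The bounds in Step 4 do not depend on $\eta$. By Helly's selection theorem, there is a sequence $\eta\to0$ along which every $\lambda_i^\eta$ converges everywhere on $[a_i,b_i]$ to a nonnegative, nonincreasing $\lambda_i$.

Then $D_i^\eta\to D_i$ uniformly. By continuity of $\nabla G$ and bounded convergence, $Q_i^\eta\to Q_i$ everywhere, where $Q_i$ is given by (4). Properties (I1) and (I3), and the inequality $D_i\ge0$, pass to the limit. On a compact interval where $D_i>0$, we eventually have $D_i^\eta>0$, so $Q_i$ has slope $\gamma_i$ there. Thus $\lambda$ is ironed for $G$.

#### Optimality

We first record an inequality. Let $U:\mathbb R\to\mathbb R_+$ be convex, nondecreasing and learning-proof for $i$. Then $U'(-\infty)=0$, and
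$$U(v)=U(-\infty)+\int(v-z)^+U''(z)\,dz,\qquad0\le U''\le\gamma_i\ \text{ a.e.}$$
For any handicap, Fubini's theorem gives
$$\mathbb E[\lambda_i(m_i)U'(m_i)-U(m_i)]=-U(-\infty)+\int D_iU''\le\gamma_i\int D_i^+.\tag{9}$$

Now let $\lambda$ be ironed for $G$. Extend $Q_i$ to the real line, and define $U_i$, by
$$Q_i(v)=\begin{cases}\big(Q_i(a_i)-\gamma_i(a_i-v)\big)^+,&v<a_i,\\ W_i'(v-\lambda_i(b_i)),&v>b_i,\end{cases}\qquad U_i(v)=\int_{-\infty}^vQ_i.\tag{10}$$
The extended $Q_i$ is nonnegative, nondecreasing and $\gamma_i$-Lipschitz. So $U_i$ is nonnegative, convex and learning-proof, with $U_i(-\infty)=0$.

By (I3), $Q_i=\gamma_iD_i^+$ below $a_i$. Together with (I2), this shows that $U_i''=\gamma_i$ a.e. where $D_i>0$, and $U_i''=0$ a.e. where $D_i<0$. Hence (9) holds with equality, and
$$J_G(\lambda)=\mathbb E\,G(\varphi(m))+\sum_i\mathbb E[\lambda_iQ_i-U_i].\tag{11}$$

For any other profile $\tilde\lambda$, convexity of $G$ and (9) give
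$$\mathbb E\,G(m-\tilde\lambda)\ge\mathbb E\,G(m-\lambda)+\sum_i\mathbb E[(\lambda_i-\tilde\lambda_i)Q_i],\qquad
\gamma_i\int\tilde D_i^+\ge\mathbb E[\tilde\lambda_iQ_i-U_i].\tag{12}$$
Adding these inequalities yields $J_G(\tilde\lambda)\ge J_G(\lambda)$. ∎

### A.6. Proof of Theorem 1

**Upper bound.** The equilibrium rents of Lemma 1 are nondecreasing, being suprema of nondecreasing affine functions. So (3) and (9) give $\Pi\le J_\Phi(\lambda)$ for every equilibrium and every profile of handicaps. By Lemma 5, $\Pi^*\le J_\Phi(\lambda^*)=\min J_\Phi$.

**Lower bound.** Take $\Psi$ from Lemma 3, and let $\lambda$ be ironed for $\Psi$. Define $U_i$ by (10), and set
$$e_i(r)=W_i(r-\lambda_i(r))-U_i(r).$$

We verify (5), dropping the index. Both sides agree at $v=r$. Their derivatives in $v$ are $W'(v-\lambda(r))$ and $Q(v)$. Recall that $W'$ is nonnegative, nondecreasing and $\gamma$-Lipschitz, and that $\lambda$ is nonincreasing. There are three cases.

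- If $v>r$, then $W'(v-\lambda(r))\le W'(v-\lambda(\min\{v,b\}))=Q(v)$.
- If $a\le v<r$, then $W'(v-\lambda(r))\ge W'(v-\lambda(v))=Q(v)$.
- If $v<a$, then $W'(v-\lambda(r))\ge W'(v-\lambda(a))\ge\big(Q(a)-\gamma(a-v)\big)^+=Q(v)$.

Integrating from $r$ to $v$ proves (5). By Lemma 4, equation (11) and $\Psi\ge\Phi$, the auction earns at least
$$J_\Psi(\lambda)-\varepsilon\ge J_\Phi(\lambda)-\varepsilon\ge\min J_\Phi-\varepsilon.$$
This proves parts 1 and 2.

**Part 3.** Fix an equilibrium. Let $q(m)=\mathbb E[x\mid m]$, and let $S(m)$ be expected total surplus given $m$. By (2),
$$S(m)\le\Phi(y)+(m-y)\cdot q(m)\quad\text{for every }y.$$
Write $\varphi^*=m-\lambda^*(m)$. Let $y$ equal $\varphi^*$ with its $i$th coordinate increased by $(q_i(m)-\partial_i\Phi(\varphi^*))/\gamma_i$. Inequality (1) then gives
$$S(m)\le\Phi(\varphi^*)+\lambda^*(m)\cdot q(m)-\frac{(q_i(m)-\partial_i\Phi(\varphi^*))^2}{2\gamma_i}.$$
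Take expectations, subtract the rents, and apply Lemma 1 and (9). We obtain
$$\Pi\le\Pi^*-\frac1{2\gamma_i}\,\mathbb E\big[(q_i(m)-\partial_i\Phi(\varphi^*))^2\big].\qquad∎$$

### A.7. Proofs of Corollaries 1 and 2

**Corollary 1.** For $\lambda=h$, each $D_i$ is zero on $[a_i,\infty)$ and negative below $a_i$. So $J_\Phi(h)=\mathbb E\,\Phi(m-h(m))$, which proves the inequality. If the two stated conditions hold, then $h$ is ironed, and equality follows.

Conversely, suppose $h$ minimizes $J_\Phi$. Then all inequalities in (12) are equalities for $G=\Phi$, $\lambda=\lambda^*$ and $\tilde\lambda=h$.

The first equality implies that, almost surely, the tangent plane to $\Phi$ at $m-\lambda^*(m)$ also touches $\Phi$ at $m-h(m)$. The gradients at these points are therefore equal. So $h$ and $\lambda^*$ induce the same $Q_i$ almost everywhere, and hence everywhere by continuity. In particular, $Q_i$ is $\gamma_i$-Lipschitz.

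By (9), the second equality forces $U_i''=0$ a.e. below $a_i$. Thus $Q_i(a_i)=0$. ∎

**Corollary 2.** With one buyer, $\Phi=\Phi_1$, and $\Phi'$ is given by (6). A posted price $P$ gives type $m$ the payoff $\Phi(m-P)$ and the purchase probability $\Phi'(m-P)$.

Let $Q(m)=\Phi'(m-\lambda^*(m))$, a continuous nondecreasing function. Where $0<Q<1$, we have $Q(m)=\gamma(m-\lambda^*(m))+\frac12$. By (I1), $\lambda^*$ is nondecreasing on that interval, so it equals a constant $P$ there. If the interval is empty, take $P=a-1/(2\gamma)$ when $Q\equiv1$, and $P=b+1/(2\gamma)$ when $Q\equiv0$.

In every case, the functions in (10) satisfy $Q(v)=\Phi'(v-P)$ and $U(v)=\Phi(v-P)$ for all $v\le b$. By convexity, $\Phi(y)-y\Phi'(y)$ depends on $y$ only through $\Phi'(y)$. Hence
$$\Phi(m-\lambda^*(m))+\lambda^*(m)Q(m)=\Phi(m-P)+PQ(m).$$
Equation (11) now gives $\Pi^*=P\,\mathbb EQ(m)$, which is the revenue from posting $P$. ∎

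### A.8. Proof of Theorem 2

For any equilibrium and any $\lambda$, Lemma 1 and (1) give
$$0\le U_i(m_i-\lambda_i)\le U_i(m_i)-\lambda_i\cdot\nabla U_i(m_i)+c_i(\lambda_i).$$
Substituting into (3) yields $\Pi\le\Phi(m-\lambda)+C(\lambda)$. The right side is differentiable and strongly convex in $\lambda$, so its minimizer is the unique solution of the stated equations.

For the lower bound, let $\lambda$ minimize $\Psi(m-\lambda)+C(\lambda)$. Then $Q_i=\nabla_i\Psi(m-\lambda)=\Gamma_i\lambda_i$. Set
$$e_i=\Psi(m-\lambda)-c_i(\lambda_i),\qquad U_i(v)=c_i(v-m_i+\lambda_i).$$
The function $U_i$ is nonnegative and learning-proof. By (1), for every $u$,
$$W_i(m_i+u-\lambda_i)-e_i\le c_i(\lambda_i)+\Gamma_i\lambda_i\cdot u+c_i(u)=U_i(m_i+u),\tag{13}$$
with equality at $u=0$. So Lemma 4 applies. Since $\lambda_i\cdot Q_i=2c_i(\lambda_i)$, profit is at least
$$\Psi(m-\lambda)+C(\lambda)-\varepsilon\ge\Phi(m-\lambda)+C(\lambda)-\varepsilon.$$
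This proves the formula and the approximation.

Finally, let $n=1$, so that $\Phi=\Phi_1$. Let $\lambda$ minimize $\Phi(m-\lambda)+c_1(\lambda)$, and let $e=\Phi(m-\lambda)-c_1(\lambda)$. Inequality (13) holds with $\Phi$ in place of $W_1$. At the estimate $m+u$, the tariff is therefore worth
$$\max\{0,\ \Phi_0(m+u-\lambda)-e\}\le c_1(\lambda+u).$$
So the buyer's payoff is at most $\mathbb E[c_1(\lambda+\Delta)-c_1(\Delta)]=c_1(\lambda)$. He attains this by running the planner's experiment at $m-\lambda$, paying the fee, and buying the planner's allocation. His expected allocation is then $\nabla\Phi(m-\lambda)=\Gamma_1\lambda$. The seller's profit is
$$e+\lambda\cdot\Gamma_1\lambda=\Phi(m-\lambda)+c_1(\lambda)=\Pi^*.\qquad∎$$

### A.9. Proof of Proposition 1

In the auction of Theorem 1, accumulated revisions on the equilibrium path are bounded by $K/\gamma_i$. For large $R$, that equilibrium survives the restriction. Hence the lower limit of the optimal profit is at least $\Pi^*$.

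For the upper bound, fix an equilibrium of a restricted game and a bidder, whose index we drop. Let $\hat U(m)$ and $\hat Q(m)$ be his equilibrium payoff and expected allocation. Define $U$ as in Lemma 1, using *all* plans against the others' equilibrium strategies. The proof of that lemma shows that $U$ is nonnegative, nondecreasing, convex and learning-proof. We claim that
$$\hat U(m)\ge U(m)-\delta,\qquad\text{where }\delta=\frac2{\gamma^3R^2}.$$

Take any plan, with total revision $Z$. The bidder can send messages with the same distribution without learning anything, by simulating the plan's experiments with auxiliary signals. The simulated plan is permitted. Its payoff falls short of the original's by
$$\mathbb E[xZ-\gamma Z^2/2]\le\|Z\|_2-\gamma\|Z\|_2^2/2.$$
This is negative unless $\mathbb EZ^2\le4/\gamma^2$, so we may assume the latter bound.

By Skorokhod's theorem, realize each revision of the plan along a stopped Brownian path, and draw its auxiliary signal conditional on the endpoint. Modify the plan by learning along these paths until the accumulated revision first reaches $\pm R$, and simulating the remainder. The modified plan is permitted and sends the same messages.

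Let $Y$ be the simulated part of $Z$. It is orthogonal to $Z-Y$, and Kolmogorov's maximal inequality gives $\Pr(Y\ne0)\le\mathbb EZ^2/R^2$. The loss from the modification is therefore
$$\mathbb E[xY-\gamma Y^2/2]\le\frac{\Pr(Y\ne0)}{2\gamma}\le\delta.$$
This proves the claim.

The equilibrium plan of type $m$ can be used from any starting estimate. Combining this fact with the claim and (1) gives, for every $u$,
$$U(m)-\delta+\hat Q(m)u\le U(m+u)\le U(m)+U'(m)u+\gamma u^2/2.$$
Hence $|\hat Q(m)-U'(m)|\le\sqrt{2\gamma\delta}$.

Restricted equilibrium play is still a policy, so (3) holds with $\hat Q_i$ and $\hat U_i$ in place of $U_i'$ and $U_i$. Taking $\lambda=\lambda^*$ and using (9), we conclude that
$$\Pi\le\Pi^*+\sum_i\Big(\delta_i+\|\lambda_i^*\|_\infty\sqrt{2\gamma_i\delta_i}\Big)=\Pi^*+O(1/R),$$
uniformly over mechanisms and equilibria. ∎
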